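# Kernel expansions and tail bounds for dependent V-statistics without random features

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Han and Witten proved a kernel expansion theorem using random Fourier features and deduced Bernstein-type inequalities for V-statistics of strongly mixing sequences. We give short proofs of both results. The expansion follows from a Riemann sum, under a weaker hypothesis and with a smaller constant. The tail bound reduces to a bound for ordinary sums by one application of Jensen's inequality. We also give a direct proof of the bound for sums, which the original argument quotes. This improves $(\log n)^2$ to $\log n$.

## 1. Known results and what is new

### Setting

Let $(X_i)_{i\in\mathbb Z}$ be a stationary sequence in $\mathbb R^d$ with marginal law $P$. Assume that
$$
\alpha(k):=\sup|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|\le\gamma_1e^{-\gamma_2k}\qquad(k\ge1),
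$$
where the supremum is over $A\in\sigma(X_i:i\le0)$ and $A'\in\sigma(X_i:i\ge k)$. Throughout, $n\ge2$, $[n]=\{1,\dots,n\}$, and $\|\nu\|$ is the total variation of a complex measure $\nu$.

For a Borel kernel $f$ on $(\mathbb R^d)^m$, put
$$
V_n=n^{-m}\sum_{i_1,\dots,i_m\in[n]}f(X_{i_1},\dots,X_{i_m}),\qquad\theta=\int f\,dP^m .
$$
Its Hoeffding projections, assumed to exist, and their V-statistics are
$$
f_p(x_1,\dots,x_p)=\int f\,d\big[(\delta_{x_1}-P)\otimes\cdots\otimes(\delta_{x_p}-P)\otimes P^{m-p}\big],\tag{1}
$$
$$
V_{k,p}(f)=\sum_{i_1,\dots,i_p\in[k]}f_p(X_{i_1},\dots,X_{i_p}).
$$
A kernel or a set is *symmetric* if it is invariant under permutations of the $m$ arguments. A symmetric kernel is *degenerate of level $r-1$* if $f_p=0$ on $\operatorname{supp}P^p$ for $1\le p<r$.

Let $\mathcal C\subset(\mathbb R^d)^m$ be symmetric, and let $\mathcal C_p$ be its projection onto the first $p$ arguments. The following condition on a real symmetric kernel $f$ comes from [1].

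**Condition (A) on $\mathcal C$.** For every $t>0$ there is a symmetric kernel
$$
\tilde f(x_1,\dots,x_m)=\sum_{j_1,\dots,j_m=1}^Kc_{j_1\dots j_m}\,e_{j_1}(x_1)\cdots e_{j_m}(x_m),
$$
with real coefficients and real functions $e_j$, such that $|f-\tilde f|\le t$ on $\mathcal C$ and
$$
\sum|c_{j_1\dots j_m}|\le F,\qquad|e_j|\le B\text{ on }\mathcal C_1,\qquad\|e_j\|_{L^a(P)}\le\mu_a\quad(1\le a\le2+\delta).
$$
Here $\delta>0$ is fixed, and $F,B,\mu_a$ may depend on $t$ and $\mathcal C$.

Given such constants, put $\eta=\delta/(2+\delta)$ and
$$
\sigma^2=\frac{64\gamma_1^\eta\mu_{2+\delta}^2}{1-e^{-\gamma_2\eta}},\qquad F_p=F\mu_1^{m-p},
$$
$$
A_p=F_p^2\Big(\sigma^2+\frac{B^2(\log n)^4}{n}\Big)^p,\qquad M_p=F_pB^p(\log n)^{2p},
$$
$$
\mathcal E_p(x)=\exp\Big(-\frac{c\,n\,x^{2/p}}{A_p^{1/p}+x^{1/p}M_p^{1/p}}\Big).
$$
The letter $c$ denotes a positive constant that depends only on $m,\gamma_1,\gamma_2$ and may change between occurrences.

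### The results of Shen, Han and Witten

The main theorem of [1] is statement (I) below. Statement (II) is the tail bound it feeds into. Statement (III) is the combined form that became the main theorem of the journal version [2]. We prove all three. In each, $f$ is real and symmetric.

**(I)** [1, Theorem 1]. Suppose $f$ agrees on $\mathcal C=[-M,M]^{md}$ with a continuous symmetric $g\in L^1(\mathbb R^{md})$. Suppose that $\hat g(u)=\int g(x)e^{-2\pi iu\cdot x}dx$ satisfies $\int|\hat g(u)|\,|u|^q\,du<\infty$ for some $q\ge1$. Then (A) holds on $\mathcal C$ with $F=2^m\|\hat g\|_{L^1}$, $B=1$, and $\mu_a=1$ for all $a\ge1$.

**(II)** [1, Proposition 1]. Suppose $f$ is degenerate of level $r-1$ and satisfies (A) on $\operatorname{supp}P^m$. Then for all $x,t>0$,
$$
\mathbb P\big(|V_n-\theta|\ge x+C(m)\,t\big)\le6\sum_{p=r}^m\mathcal E_p(x).
$$

**(III)** [2, Theorem 1]. Suppose $f$ itself satisfies the hypotheses on $g$ in (I). Take $F=2^m\|\hat f\|_{L^1}$ and $B=\mu_a=\delta=1$. Then for $p\in[m]$ and $x>0$,
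$$
\mathbb P\Big(n^{-p}\max_{k\le n}|V_{k,p}(f)|\ge x\Big)\le6\,\mathcal E_p(x).
$$

The proofs in [1, 2] are the only ones I know, and later accounts such as [3] quote them. The proof of (I) adapts the random features of Rahimi and Recht [4]. It splits $\hat g$ into four signed parts and samples frequencies from each. It then combines Hoeffding's inequality, a covering argument and a moment bound for a random gradient.

The tail bounds expand all even moments of the V-statistic, following Borisov and Volodko [5], and reassemble them into a Laplace transform. They rely on the Bernstein inequality of Merlevède, Peligrad and Rio [6, Theorem 2] or its maximal version [7, Corollary 24]. For (III), a further argument passes from $\tilde f$ back to $f$.

### New results

**Theorem 1.** Let $\mathcal C\subset\mathbb R^{md}$ be bounded and symmetric. Let $f$ be a real symmetric kernel such that
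$$
f(x)=\int e^{2\pi iu\cdot x}\,\nu(du)\qquad(x\in\mathcal C)\tag{2}
$$
for a finite complex Borel measure $\nu$. Then (A) holds on $\mathcal C$ with $F=2^{m-1}\|\nu\|$, $B=1$, and $\mu_a=1$ for all $a\ge1$.

**Theorem 2.** Let $\nu$ be a complex measure on any measurable space, with $\|\nu\|\le F$. Let $f$, not necessarily symmetric, be given by
$$
f(x_1,\dots,x_m)=\int\prod_{j=1}^mh_{j,\omega}(x_j)\,\nu(d\omega).
$$
Here the $h_{j,\omega}(x)$ are complex valued and jointly measurable in $(\omega,x)$, with $|h_{j,\omega}|\le B$ and $\|h_{j,\omega}\|_{L^a(P)}\le\mu_a$ for $a\in\{1,2+\delta\}$. Then for $p\in[m]$ and $x>0$,
$$
\mathbb P\Big(n^{-p}\max_{k\le n}|V_{k,p}(f)|\ge x\Big)\le2\exp\Big(-\frac{c\,n\,x^{2/p}}{F_p^{2/p}\sigma^2+x^{1/p}F_p^{1/p}B\log n}\Big).\tag{3}
$$

Since $F_p^{2/p}\sigma^2\le A_p^{1/p}$ and $F_p^{1/p}B\log n\le M_p^{1/p}/\log2$, the right side of (3) is at most $2\mathcal E_p(x)$ after adjusting $c$.

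There are three simplifications.

1. The proof of Theorem 1 uses no probability and no moment of $\nu$.
2. Theorem 2 applies directly to the Fourier integral, so (III) needs no kernel approximation. A single convexity step replaces the moment expansion.
3. Lemma 3 replaces the results quoted from [6, 7]. It loses only $\log n$, whereas [6] loses $(\log n)^2$, or $\log n\log\log n$ in the version without a variance term. A single logarithm was known for geometrically ergodic Markov chains [8]. I know of no earlier proof for general geometrically $\alpha$-mixing sequences.

Beyond basic measure theory, we quote only Fourier inversion and Davydov's covariance inequality. The latter serves only to express the variance in terms of $\sigma^2$.

## 2. The kernel expansion

**Proof of Theorem 1.** Choose $R$ with $|x|\le R$ on $\mathcal C$. Given $t>0$, put $\varepsilon=t/(1+2\pi R\|\nu\|)$. Take a cube $Q$ with $|\nu|(Q^c)\le\varepsilon$. Partition it into nonempty Borel sets $Q_1,\dots,Q_N$ of diameter at most $\varepsilon$, and pick $u_k=(u_{k1},\dots,u_{km})\in Q_k$. Since $|e^{ia}-e^{ib}|\le|a-b|$ for real $a,b$,
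$$
\Big|f(x)-\sum_{k=1}^N\nu(Q_k)e^{2\pi iu_k\cdot x}\Big|\le\varepsilon+2\pi R\varepsilon\|\nu\|=t\qquad(x\in\mathcal C).
$$

As $f$ is real, we may replace the sum by its real part. Writing $\nu(Q_k)=|\nu(Q_k)|e^{i\varphi_k}$, its $k$th term becomes
$$
|\nu(Q_k)|\cos(a_1+\dots+a_m),\qquad a_j=2\pi u_{kj}\cdot x_j+\varphi_k/m .
$$
Now $\cos(a_1+\dots+a_m)=\operatorname{Re}\prod_j(\cos a_j+i\sin a_j)$ is a signed sum of $2^{m-1}$ products. In each product the $j$th factor is $\cos a_j$ or $\sin a_j$, a function of $x_j$ bounded by $1$. List all these functions, over all $k$, as $e_1,\dots,e_K$. The absolute values of the resulting coefficients sum to at most $2^{m-1}\sum_k|\nu(Q_k)|\le2^{m-1}\|\nu\|$.

Finally, average over the permutations of $x_1,\dots,x_m$. This does not increase the coefficient sum. It preserves the error bound because $f$ and $\mathcal C$ are symmetric. ∎

**Proof of (I).** The function $\hat g$ is bounded, and the moment hypothesis makes it integrable on $\{|u|\ge1\}$. Thus $g$ is continuous and $g,\hat g\in L^1$. Fourier inversion gives (2) with $\nu(du)=\hat g(u)\,du$, and Theorem 1 applies. ∎

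Random sampling has the advantage of keeping the number $K$ of functions small, but $K$ appears in none of (I)–(III).

## 3. Sums of mixing variables

Put
$$
\Gamma=\max(1,\gamma_1),\qquad\ell=\log(\Gamma n),\qquad J=\lceil\log_2n\rceil,\qquad L=\lceil4(J+1+\ell)/\gamma_2\rceil .
$$
Then $L\le C(\gamma_1,\gamma_2)\log n$.

**Lemma 3.** For $i\in[n]$, let $Y_i$ be a real, centered, $\sigma(X_i)$-measurable variable with $|Y_i|\le b$. Assume $\mathbb E(\sum_{i\in A}Y_i)^2\le v^2|A|$ for all $A\subset[n]$. Put $S_k=Y_1+\dots+Y_k$ and $S^*=\max_{k\le n}|S_k|$. For $0<\lambda\le1/(2bL)$ and $\Psi=\exp(1+4\lambda^2nv^2)$,
$$
\text{(a)}\quad\mathbb Ee^{\lambda S_n}\le\Psi,\qquad\qquad\text{(b)}\quad\mathbb Ee^{\lambda S^*/6}\le6\Psi .
$$

As in [6], we delete gaps at all dyadic scales. In [6] the construction is then iterated on the deleted variables. We instead average over translates, so the deleted variables never need to be estimated. This averaging device goes back to Hoeffding [9, §5]; see also Janson [10]. Part (b) uses the classical first-passage argument of Ottaviani.

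**Proof of (a).** *Step 1: averaging.* For $0\le j\le J$ put $g_j=\lfloor(2^{j+1}+\ell)/\gamma_2\rfloor$. Then
$$
\alpha(g_j+1)\,e^{2^{j+1}}\le\frac1n,\qquad\sum_{j=0}^J\frac{g_j}{2^jL}\le\frac{2(J+1)+2\ell}{\gamma_2L}\le\frac12.\tag{4}
$$
Given a shift $s\in\mathbb Z$, call the sets $s+k2^jL+\{1,\dots,2^jL\}$, $k\in\mathbb Z$, the *$j$-blocks*. Delete the first $g_j$ points of every $j$-block, for all $0\le j\le J$, and let $G_s$ be the set of surviving integers.

The set $G_s=G_0+s$ has period $N=2^JL$, and by (4) its density $\rho$ is at least $1/2$. Each integer lies in exactly $\rho N$ of the sets $G_1,\dots,G_N$. Hence
$$
\lambda S_n=\frac1N\sum_{s=1}^NT_s,\qquad T_s=\frac\lambda\rho\sum_{i\in G_s\cap[n]}Y_i .
$$
By convexity of the exponential, it suffices to prove $\mathbb Ee^{T_s}\le\Psi$ for each $s$.

*Step 2: splitting.* Fix $s$, and let $T(I)$ be the part of $T_s$ with indices in $I$. Each summand has modulus at most $1/L$, so $|T(I)|\le2^j$ for a $j$-block $I$. Also $\mathbb Ee^{T(I)}\ge1$, since $T(I)$ is centered.

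If $U,U'\ge0$ are bounded and measurable with respect to $\sigma(X_i:i\le a)$ and $\sigma(X_i:i\ge a+k)$, then
$$
\operatorname{Cov}(U,U')=\int_0^{\|U\|_\infty}\!\!\int_0^{\|U'\|_\infty}\operatorname{Cov}(\mathbf 1_{U>u},\mathbf 1_{U'>u'})\,du'\,du\le\alpha(k)\|U\|_\infty\|U'\|_\infty .
$$
Let $I,I'$ be adjacent $j$-blocks. The survivors in $I$ are at distance at least $g_j+1$ from those in $I'$. So (4) gives
$$
\mathbb Ee^{T(I\cup I')}\le\mathbb Ee^{T(I)}\,\mathbb Ee^{T(I')}+\frac1n\le\Big(1+\frac1n\Big)\mathbb Ee^{T(I)}\,\mathbb Ee^{T(I')}.\tag{5}
$$
If $I$ or $I'$ misses $[n]$, the factor $1+1/n$ is not needed.

Cover $[n]$ by two adjacent $J$-blocks, and apply (5) repeatedly until only $0$-blocks remain. Each split that costs a factor cuts $[n]$ between two consecutive integers, and different splits cut at different places. The total cost is therefore at most $(1+1/n)^{n-1}\le e$.

For a $0$-block $I$ we have $|T(I)|\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
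$$
\mathbb Ee^{T(I)}\le1+\mathbb E\,T(I)^2\le\exp\big(4\lambda^2v^2|I\cap[n]|\big).
$$
Multiplying these bounds gives $\mathbb Ee^{T_s}\le\Psi$. ∎

**Proof of (b).** Fix $w>0$, and put $g=\lfloor w/b\rfloor$ and $R_k=\sum_{k+g<i\le n}Y_i$. The hypotheses persist if we negate all the $Y_i$ or replace some of them by $0$. So by (a) and Markov's inequality, $\mathbb P(|S_n|\ge w)$ and each $\mathbb P(|R_k|\ge w)$ are at most $2\Psi e^{-\lambda w}$.

Let $\tau$ be the first $k\le n$ with $|S_k|\ge3w$, if there is one. Since $|S_n-S_k-R_k|\le gb\le w$, the event $\tau=k$ forces $|S_n|\ge w$ or $|R_k|\ge w$. Therefore
$$
\begin{aligned}
\mathbb P(S^*\ge3w)&\le\mathbb P(|S_n|\ge w)+\sum_{k=1}^n\Big(\mathbb P(\tau=k)\,\mathbb P(|R_k|\ge w)+\alpha(g+1)\Big)\\
&\le4\Psi e^{-\lambda w}+e^{\ell-\gamma_2w/b}.
\end{aligned}
$$
Now $\gamma_2/b\ge2\gamma_2L\lambda\ge(1+\ell)\lambda$, so the last term is at most $e^{-\lambda w}$ when $\lambda w\ge1$. Thus $\mathbb P(S^*\ge3w)\le5\Psi e^{-\lambda w}$, and this bound is trivial when $\lambda w<1$. Integrating,
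$$
\mathbb Ee^{\lambda S^*/6}=1+\int_0^\infty\frac\lambda2e^{\lambda w/2}\,\mathbb P(S^*>3w)\,dw\le1+5\Psi\le6\Psi.\qquad∎
$$

## 4. From sums to V-statistics

**Proof of Theorem 2.** For a function $h$, write $Ph=\int h\,dP$ and
$$
S_k(h)=\sum_{i=1}^k\big(h(X_i)-Ph\big),\qquad S^*(h)=\max_{k\le n}|S_k(h)| .
$$

*Step 1: one factor.* Suppose $|h|\le B$ and $\|h\|_{L^{2+\delta}(P)}\le\mu_{2+\delta}$. For real $h$ and $k\ge1$, Davydov's inequality [11, §1.2.2, Theorem 3] states that
$$
|\operatorname{Cov}(h(X_0),h(X_k))|\le8\,\alpha(k)^\eta\,\|h\|_{L^{2+\delta}(P)}^2 .
$$
So Lemma 3 applies to $Y_i=h(X_i)-Ph$ with $b=2B$ and
$$
v^2=\mu_{2+\delta}^2\Big(1+16\sum_{k\ge1}\alpha(k)^\eta\Big)\le\frac{16\,\Gamma^\eta\mu_{2+\delta}^2}{1-e^{-\gamma_2\eta}}\le\frac{\Gamma}{\gamma_1}\sigma^2 .
$$
For complex $h$, use $S^*(h)\le2\max\{S^*(\operatorname{Re}h),S^*(\operatorname{Im}h)\}$. Lemma 3(b) then gives $C=C(\gamma_1,\gamma_2)$ such that
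$$
\mathbb Ee^{\lambda S^*(h)}\le Ce^{C\lambda^2n\sigma^2}\qquad\text{for }0<\lambda\le\frac1{CB\log n}.\tag{6}
$$

*Step 2: Jensen's inequality.* We may assume $\nu\ne0$. By (1) and Fubini's theorem, the V-statistic factorizes under the integral, as it does for the series used in [1, 5]:
$$
V_{k,p}(f)=\int\prod_{j\le p}S_k(h_{j,\omega})\prod_{j>p}Ph_{j,\omega}\;\nu(d\omega).
$$
With the probability measure $\bar\nu=|\nu|/\|\nu\|$, it follows that
$$
W:=\frac1{F_p}\max_{k\le n}|V_{k,p}(f)|\le\int\max_{j\le p}S^*(h_{j,\omega})^p\;\bar\nu(d\omega).
$$
The second derivative of $z\mapsto\exp(\lambda z^{1/p})$ has the sign of $\lambda z^{1/p}-(p-1)$. Hence
$$
\Phi(z)=\exp\big(\max\{p,\lambda z^{1/p}\}\big)
$$
is convex and nondecreasing on $[0,\infty)$. For $\lambda$ as in (6), Jensen's inequality gives
$$
\mathbb Ee^{\lambda W^{1/p}}\le\mathbb E\Phi(W)\le\int\Big(e^p+\sum_{j\le p}\mathbb Ee^{\lambda S^*(h_{j,\omega})}\Big)\bar\nu(d\omega)\le C'e^{C\lambda^2n\sigma^2},
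$$
where $C'=e^m+mC$.

*Step 3: Markov's inequality.* For $y>0$ take
$$
\lambda=\frac{y}{2C(n\sigma^2+yB\log n)}.
$$
This value is allowed in (6), and $C\lambda^2n\sigma^2\le\lambda y/2$. Therefore
$$
\mathbb P(W\ge y^p)\le C'\exp\Big(-\frac{y^2}{4C(n\sigma^2+yB\log n)}\Big).
$$
A probability is at most its own $\beta$th power for $0<\beta\le1$. Taking $\beta=\log2/\log C'$ replaces $C'$ by $2$ and multiplies the exponent by $\beta$. The choice $y=n(x/F_p)^{1/p}$ now gives (3). ∎

**Proof of (III).** As in the proof of (I), Fourier inversion holds at every point. Apply Theorem 2 with $\nu(du)=\hat f(u)\,du$ and $h_{j,u}(x)=e^{2\pi iu_j\cdot x}$. ∎

This gives (III) with $\|\hat f\|_{L^1}$ in place of $2^m\|\hat f\|_{L^1}$ and with $(\log n)^p$ in place of $(\log n)^{2p}$. The moment hypothesis can be weakened to $\hat f\in L^1$.

## 5. The tail bound under Condition (A)

We prove (II) together with its extension to an arbitrary symmetric set $\mathcal C$, which is [1, Proposition 1′]. For $0\le i<m$, put
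$$
s_i=\sup_{z\in\mathcal C_i}\|f(z,\cdot)\|_{L^2(P^{m-i})},\qquad\varepsilon_i=\sup_{z\in\mathcal C_i}\Big(P^{m-i}\{z':(z,z')\notin\mathcal C\}\Big)^{1/2},
$$
where $z$ is the empty tuple when $i=0$. Let $t'=t+\sum_{i<m}(s_i+FB^m)\varepsilon_i$. Let $\mathcal R$ be the event that $(X_{i_1},\dots,X_{i_p})\notin\mathcal C_p$ for some $r\le p\le m$ and some $i_1,\dots,i_p\in[n]$.

**Corollary 4.** If $f$ is degenerate of level $r-1$ and satisfies (A) on $\mathcal C$, then for all $x,t>0$,
$$
\mathbb P\big(|V_n-\theta|\ge x+3^mt'\big)\le2\sum_{p=r}^m\mathcal E_p(x)+\mathbb P(\mathcal R).
$$

For $\mathcal C=\operatorname{supp}P^m=(\operatorname{supp}P)^m$ we have $\varepsilon_i=0$, $t'=t$ and $\mathbb P(\mathcal R)=0$. So Corollary 4 contains (II).

**Proof.** Take $\tilde f$ from (A), and truncate the values of each $e_j$ to $[-B,B]$. This leaves $\tilde f$ unchanged on $\mathcal C\subset(\mathcal C_1)^m$ and does not increase any $\|e_j\|_{L^a(P)}$. Now $|\tilde f|\le FB^m$ everywhere. Theorem 2 applies to $\tilde f$, with $\nu$ placing mass $c_{j_1\dots j_m}$ at $(j_1,\dots,j_m)$.

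Fix any $i$ arguments at a point of $\mathcal C_i$ and integrate $|f-\tilde f|$ over the others against $P^{m-i}$. The part inside $\mathcal C$ contributes at most $t$. The part outside is empty if $i=m$, and otherwise contributes at most $(s_i+FB^m)\varepsilon_i$ by Cauchy–Schwarz. So the integral is at most $t'$.

By symmetry, every $i$-element subtuple of a point of $\mathcal C_p$ lies in $\mathcal C_i$. Expanding (1) into $2^p$ terms therefore gives $|f_p-\tilde f_p|\le2^pt'$ on $\mathcal C_p$.

Writing $\delta_{X_i}=P+(\delta_{X_i}-P)$ in each argument of $V_n$ gives the Hoeffding decomposition
$$
V_n-\theta=\sum_{p=r}^m\binom mpn^{-p}V_{n,p}(f)\qquad\text{a.s.}
$$
Hence, almost surely outside $\mathcal R$,
$$
|V_n-\theta|\le3^mt'+2^m\max_{r\le p\le m}n^{-p}|V_{n,p}(\tilde f)| .
$$
Apply Theorem 2 to $\tilde f$ at level $2^{-m}x$ and sum over $p$. The change of level reduces $c$ by a factor of at most $4^m$. ∎
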